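\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\uh}{\overline{h}}
\newcommand{\lh}{\underline{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

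\title[Classifying intermediate dimensions]{A short proof of the classification of intermediate dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banaji and Rutar determined which pairs of functions are the lower and upper intermediate dimensions of a subset of $\R^d$ with given lower and Assouad dimensions.
We give a short, elementary proof of their theorem.
The required set is an explicit union of sets defined by digit restrictions, each of which is responsible for one value of the dimension on one range of scales.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Hausdorff dimension of a bounded set $F\subset\R^d$ is computed from covers by small sets of unrelated sizes, and the box dimensions from covers by sets of a single size.
Falconer, Fraser and Kempton \cite{FFK} introduced the \emph{intermediate dimensions} $\dim_\theta F$, for $\theta\in[0,1]$, by allowing diameters in $[\delta^{1/\theta},\delta]$.
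They showed that these are non-decreasing in $\theta$ and continuous on $(0,1]$.

Banaji and Rutar \cite{BR} then found exactly which functions of $\theta$ occur.
Their answer involves the Dini derivative $D^+h(\theta)=\limsup_{\epsilon\to0^+}(h(\theta+\epsilon)-h(\theta))/\epsilon$.

\begin{itheorem}[Banaji--Rutar]\label{t:A}
A function $h\colon[0,1]\to[0,d]$ has the form $h(\theta)=\dim_\theta F$ for a non-empty bounded set $F\subset\R^d$ precisely when it is non-decreasing, continuous on $(0,1]$, and
\[
D^+h(\theta)\le\frac{h(\theta)(d-h(\theta))}{d\theta}\qquad\text{for all }\theta\in(0,1).
\]
\end{itheorem}

Their full result, Theorem~\ref{t:B} below, prescribes the lower and upper intermediate dimensions together with the lower and Assouad dimensions.
Most of the work in \cite{BR}, which is also presented in \cite{Ban}, lies in the construction.
The function $h$ is encoded in a sequence of ``mountains'' and ``valleys'', which is discretized to give a homogeneous Moran set with the right upper intermediate dimensions.
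An inhomogeneous Moran set, built from a tree of shifted copies of this sequence, then takes care of the lower intermediate dimensions.
Recent work still relies on the first of these constructions: Angelini \cite{Ang1} adapts it to sets with prescribed gaps, and Liu \cite{Liu} transfers it to digit sets.

In this paper we prove the full result without either construction.
The proof uses no result from \cite{BR}.
Beyond the basic properties of dimensions, it needs only the classical fact that a continuous function on an interval with $D^+\le0$ is non-increasing \cite[Chapter~11]{Bru}.

\subsection{Notation}
We use the max norm on $\R^d$, so the closed ball $B(x,R)$ is a cube of side $2R$.
The diameter of $U$ is $|U|$, and $N_\delta(U)$ is the least number of cubes of side $\delta$ which cover $U$.
The set $F$ is always non-empty and bounded, $\N=\{1,2,\ldots\}$, and $\mathbf 1=(1,\ldots,1)$.
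We write $A\lesssim B$ if $A\le CB$ for a constant $C$ which does not depend on the points, scales or covers involved, and $A\approx B$ if $A\lesssim B\lesssim A$.

\subsection{Statement of the theorem and summary of the proof}
It is convenient to measure scales logarithmically.

\begin{definition}
For $0<u\le v$, a \emph{$[u,v]$-cover} of $F$ is a finite cover $\cU$ by sets with $2^{-v}\le|U|\le2^{-u}$.
Its \emph{$s$-cost} is $\sum_{U\in\cU}|U|^s$, and $S^s(u,v)$ is the infimum of the $s$-costs of such covers.
For $\theta\in(0,1]$, the \emph{upper intermediate dimension} is
\[
\udim_\theta F=\inf\Bigl\{s\ge0:\limsup_{T\to\infty}S^s(\theta T,T)=0\Bigr\},
\]
and the \emph{lower intermediate dimension} $\ldim_\theta F$ is defined with $\liminf$ in place of $\limsup$.
For $\theta=0$ both are $\dimH F$.
When they agree, their value is written $\dim_\theta F$.
\end{definition}

This is the usual definition with $\delta=2^{-\theta T}$.
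Note that
\begin{equation}\label{e:slack}
S^{s+\epsilon}(\theta T,T)\le2^{-\epsilon\theta T}S^s(\theta T,T)\qquad\text{for }\epsilon>0,
\end{equation}
so factors of size $2^{o(T)}$ in the cost do not affect the dimensions.

\begin{definition}
The \emph{Assouad dimension} $\dimA F$ is the infimum of those $q$ for which
\[
N_\delta(F\cap B(x,R))\lesssim(R/\delta)^q\qquad\text{for }x\in F\text{ and }0<\delta\le R.
\]
The \emph{lower dimension} $\dimL F$ is the supremum of those $p$ for which
\[
N_\delta(F\cap B(x,R))\gtrsim(R/\delta)^p\qquad\text{for }x\in F\text{ and }0<\delta\le R\le1.
\]
\end{definition}

Requiring $R\le|F|$ instead of $R\le1$ gives the same value when $|F|>0$; see \cite{Fra} for background.
Directly from the definitions, both intermediate dimensions are non-decreasing in $\theta$, and $\dimH F\le\ldim_\theta F\le\udim_\theta F\le\dimA F\le d$.

\begin{definition}
For $0\le\lambda<\alpha\le d$, the class $\cH(\lambda,\alpha)$ consists of the non-decreasing functions $h\colon[0,1]\to[\lambda,\alpha]$ which are continuous on $(0,1]$ and satisfy
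\begin{equation}\label{e:dini}
D^+h(\theta)\le\frac{(h(\theta)-\lambda)(\alpha-h(\theta))}{(\alpha-\lambda)\theta}\qquad\text{for all }\theta\in(0,1).
\end{equation}
The only member of $\cH(\alpha,\alpha)$ is the constant function $\alpha$.
\end{definition}

\begin{itheorem}[{Banaji--Rutar \cite[Theorem~B]{BR}}]\label{t:B}
Let $0\le\lambda\le\alpha\le d$.
\begin{enumerate}
\item Suppose $\dimL F=\lambda$ and $\dimA F=\alpha$, and put $\lh(\theta)=\ldim_\theta F$ and $\uh(\theta)=\udim_\theta F$.
Then $\lh\le\uh$ and $\lh(0)=\uh(0)$.
Both functions belong to $\cH(\lambda,\alpha)$, except that their value at $0$ may be less than $\lambda$ if $F$ is not closed.
\item Suppose $\lh,\uh\in\cH(\lambda,\alpha)$, with $\lh\le\uh$ and $\lh(0)=\uh(0)$.
Then some compact perfect set $F\subset\R^d$ has $\dimL F=\lambda$, $\dimA F=\alpha$, $\ldim_\theta F=\lh(\theta)$ and $\udim_\theta F=\uh(\theta)$ for all $\theta\in[0,1]$.
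\end{enumerate}
\end{itheorem}

The exception in (i) is not mentioned in \cite{BR}, but it is necessary: $\mathbb Q\cap[0,1]$ has lower dimension $1$ and Hausdorff dimension $0$.
We prove (i) in Theorem~\ref{t:bound} and (ii) in Theorem~\ref{t:construct}.

The right-hand side of \eqref{e:dini} equals $\theta^{-1}xy/(x+y)$, where $x=h(\theta)-\lambda$ and $y=\alpha-h(\theta)$, and this is non-decreasing in $x$ and in $y$.
Thus \eqref{e:dini} remains true if $[\lambda,\alpha]$ is enlarged.
In particular, Theorem~\ref{t:B} implies Theorem~\ref{t:A}.

The main idea is to realize $h$ one value at a time.
For each range of scales $[2^{-b},2^{-a}]$, we take a homogeneous set which looks $h(a/b)$-dimensional on this range and is as thin elsewhere as $\lambda$, $\alpha$ and $h(0)$ permit.
Its logarithmic covering number is governed by a minimum of three affine functions, which we call a \emph{plateau}.
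Multiplying two inequalities shows that this set is not too large on any other range of scales (Lemma~\ref{l:plateau}).
We then line up countably many such sets along a geometric sequence.
Only $O(T)$ of them are visible at scale $2^{-T}$, so by \eqref{e:slack} the largest one determines the cost of a cover.
The same union handles the lower and upper dimensions at once.

Several ingredients come from earlier work.
For (i) we follow the strategy of \cite{BR}, which is to subdivide the large members of a cover and merge the small ones.
The merging is justified there by a theorem of Bylund and Gudayol \cite{BG} on doubling measures.
We use instead a Hausdorff content estimate which appears in \cite{KLV} and has a short inductive proof; a related Frostman lemma is given in \cite{Ang2}.
The integrated form of \eqref{e:dini} in Lemma~\ref{l:integrate} is essentially contained in \cite{BR}, and for $(\lambda,\alpha)=(0,1)$ it is stated as a monotone quotient in \cite{Ang1}.
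The observations that a homogeneous set is best covered at a single scale, and that a union of sets peaking at different scales has large lower intermediate dimensions, are also used in \cite{BR}.
Digit sets are classical \cite[Chapter~1]{BP}.
Unions of shrinking homogeneous sets have been used to prescribe Assouad spectra \cite{FHHTY} and two-scale branching functions \cite{OR}, and Li \cite{Li} uses a diagonal construction to prescribe the macroscopic intermediate dimensions of subsets of $\N$.

\section{General bounds and homogeneous sets}
\subsection{An elementary reformulation of the Dini condition}
Given $p<q$, let
\[
\omega_{p,q}(s)=\frac{s-p}{q-s}.
\]
This is an increasing bijection from $(p,q)$ to $(0,\infty)$.

\begin{lemma}\label{l:integrate}
Let $\lambda<\alpha$ and let $h\colon(0,1]\to[\lambda,\alpha]$ be non-decreasing.
The following are equivalent.
\begin{enumerate}
\item $h$ is continuous and satisfies \eqref{e:dini}.
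\item For all real $p<\lambda$ and $q>\alpha$, the function $\omega_{p,q}(h(\theta))/\theta$ is non-increasing.
\item For all $0<\theta<\phi\le1$,
\begin{equation}\label{e:two-point}
\theta\,(h(\phi)-\lambda)(\alpha-h(\theta))\le\phi\,(h(\theta)-\lambda)(\alpha-h(\phi)).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i).
As noted above, \eqref{e:dini} also holds with $(p,q)$ in place of $(\lambda,\alpha)$.
Since $(\log\omega_{p,q})'(s)=\frac{q-p}{(s-p)(q-s)}$, the continuous function $\log\omega_{p,q}(h(\theta))-\log\theta$ has $D^+\le0$ on $(0,1)$.
This gives (ii).

To pass from (ii) to (iii), clear denominators and let $p\to\lambda$ and $q\to\alpha$.

Finally, \eqref{e:two-point} rearranges to
\[
\frac{h(\phi)-h(\theta)}{\phi-\theta}\le\frac{(h(\theta)-\lambda)(\alpha-h(\phi))}{(\alpha-\lambda)\theta}.
\]
The left-hand side is non-negative, so (iii) implies that $h$ is locally Lipschitz on $(0,1]$.
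Letting $\phi\to\theta^+$ gives \eqref{e:dini}.
\end{proof}

\subsection{Bounding the growth of the intermediate dimensions}
The lower dimension enters through the following estimate; compare \cite[Section~2]{KLV}.

\begin{lemma}\label{l:content}
Let $p<\dimL F$ be real.
There is $c>0$ such that, for $x\in F$ and $0<R\le1$, every finite cover $\cU$ of $F\cap B(x,R)$ by sets with $0<|U|\le R$ satisfies $\sum_{U\in\cU}|U|^p\ge cR^p$.
\end{lemma}
\begin{proof}
If $p\le0$, take $c=1$.
Otherwise, using an exponent strictly between $p$ and $\dimL F$, fix $\rho\in(0,1/12)$ so small that $N_{6\rho R}(F\cap B(x,R/2))\ge\rho^{-p}$ for all $x\in F$ and $0<R\le1$.
We prove the claim with $c=\rho^p$, for all $x$ and $R$ at once, by induction on $\#\cU$.

If some $U\in\cU$ has $|U|\ge\rho R$, we are done.
If not, take a maximal subset $Y$ of $F\cap B(x,R/2)$ whose points are more than $3\rho R$ apart.
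Then $\#Y\ge\rho^{-p}>1$.
The balls $B(y,\rho R)$ with $y\in Y$ lie in $B(x,R)$, and no member of $\cU$ meets two of them.
So the sets $F\cap B(y,\rho R)$ are covered by disjoint non-empty subfamilies of $\cU$, each smaller than $\cU$.
By induction, $\sum_{U\in\cU}|U|^p\ge\#Y\cdot c(\rho R)^p\ge cR^p$.
\end{proof}

\begin{theorem}\label{t:bound}
Let $\lambda=\dimL F$ and $\alpha=\dimA F$, and let $h(\theta)$ be either $\ldim_\theta F$ or $\udim_\theta F$.
Then $h$ maps $(0,1]$ into $[\lambda,\alpha]$, and $h(0)\ge\lambda$ if $F$ is closed.
If $\lambda<\alpha$, then $h$ is continuous on $(0,1]$ and satisfies \eqref{e:dini}.
\end{theorem}
\begin{proof}
We already know that $h\le\alpha$.
Lemma~\ref{l:content} with $R=1$ gives $h(\theta)\ge\lambda$ for $\theta>0$.
It also gives $\dimH F\ge\lambda$ when $F$ is compact, since Hausdorff measure can then be computed with finite open covers.

It remains to check condition (ii) of Lemma~\ref{l:integrate}.
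Fix $p<\lambda$ and $q>\alpha$, and write $\omega=\omega_{p,q}$.
Let $0<\theta<\phi\le1$ and $r\in(h(\theta),q)$, and define $s\in(r,q)$ by $\omega(s)/\phi=\omega(r)/\theta$.
It suffices to prove that $h(\phi)\le s$, since we may then let $r$ decrease to $h(\theta)$.

Given $v>0$, put $u=\theta v$ and define $a$ and $b$ by
\begin{equation}\label{e:ab}
(q-s)a=(q-r)u,\qquad(s-p)b=(r-p)v.
\end{equation}
Then $a/b=\theta\omega(s)/\omega(r)=\phi$, and $b$ is a fixed positive multiple of $v$.
Hence, for either choice of $h$, the inequality $h(\phi)\le s$ follows from
\begin{equation}\label{e:compare}
S^s(a,b)\lesssim S^r(u,v).
\end{equation}
To prove \eqref{e:compare}, let $\cU$ be a $[u,v]$-cover of $F$ and put $\delta=2^{-b}$.
Call $U\in\cU$ \emph{large} if $|U|\ge\delta$, and \emph{small} otherwise.

For large $U$, let $U'$ be the set of points of $F$ at distance at most $\delta$ from $U$, and let $\ell=\min\{|U|,2^{-a}\}\in[2^{-b},2^{-a}]$.
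Since $|U'|\le3|U|$ and $q>\dimA F$, we can cover $U'$ by $\lesssim(|U|/\ell)^q$ cubes of side $\ell$.
By \eqref{e:ab} and $|U|\le2^{-u}$, their $s$-cost is
\[
\lesssim|U|^q\ell^{s-q}=\max\bigl\{|U|^s,\ |U|^q2^{u(q-r)}\bigr\}\le|U|^r.
\]

In the part of $F$ outside all the sets $U'$, take a maximal subset $X$ whose points are more than $3\delta$ apart.
The balls $B(x,\delta)$ with $x\in X$ meet no large set, and no small set meets two of them.
Thus $\#X\cdot\delta^p\lesssim\sum_{U\in\cU}|U|^p$ by Lemma~\ref{l:content}.
This part of $F$ is covered by $6^d\#X$ cubes of side $\delta$.
By \eqref{e:ab} and $|U|\ge2^{-v}$, their $s$-cost is
\[
\lesssim\delta^{s-p}\sum_{U\in\cU}|U|^p=\sum_{U\in\cU}2^{-v(r-p)}|U|^p\le\sum_{U\in\cU}|U|^r.
\]
All these cubes together form an $[a,b]$-cover of $F$, which proves \eqref{e:compare}.
\end{proof}

\subsection{Dimensions of digit sets}
We now describe the homogeneous sets from which our example is assembled.

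\begin{definition}
Let $\cP(\lambda,\alpha)$ be the set of functions $f\colon[0,\infty)\to\R$ with $f(0)=0$ and
\[
\lambda(v-u)\le f(v)-f(u)\le\alpha(v-u)\qquad\text{for }0\le u\le v.
\]
Given $f\in\cP(0,d)$, call $k\in\N$ \emph{free} if $\lfloor f(k)/d\rfloor>\lfloor f(k-1)/d\rfloor$.
The \emph{digit set} of $f$ is the compact set
\[
E(f)=\Bigl\{\sum_{k\text{ free}}2^{-k}x_k:x_k\in\{0,1\}^d\Bigr\}\subset[0,1]^d.
\]
\end{definition}

\begin{lemma}\label{l:digit}
Let $f\in\cP(0,d)$ and $E=E(f)$.
The following hold with constants depending only on $d$.
\begin{enumerate}
\item There is a probability measure $\mu$ on $E$ with $\mu(U)\lesssim2^{-f(t)}$ whenever $t\ge0$ and $|U|\le2^{-t}$.
\item $N_{2^{-v}}(E\cap B(x,2^{-u}))\approx2^{f(v)-f(u)}$ for $x\in E$ and $0\le u\le v$.
\item $\dimH E=\liminf_{t\to\infty}f(t)/t$, and $E$ is perfect if $f$ is unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
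As $f$ is $d$-Lipschitz, we may assume that $t,u,v$ are integers.
Let $\mu$ be the distribution obtained by choosing the digits $x_k$ independently and uniformly.
Exactly $\lfloor f(k)/d\rfloor$ of the positions $1,\ldots,k$ are free.
Fixing these digits divides $E$ into $\approx2^{f(k)}$ equally likely \emph{cylinders of level $k$}, which lie in distinct closed dyadic cubes of side $2^{-k}$.

A set of diameter at most $2^{-t}$ meets at most $3^d$ cylinders of level $t$, which gives (i).
The ball $B(x,2^{-u})$ meets at most $4^d$ cylinders of level $u$, each made up of $\approx2^{f(v)-f(u)}$ cylinders of level $v$.
This is the upper bound in (ii).
The ball also contains a cylinder of level $u$, so it has measure $\gtrsim2^{-f(u)}$, and the lower bound follows from (i).

In (iii), the dimension is bounded above using the covers by cylinders, and below using (i) and the mass distribution principle.
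If $f$ is unbounded, then there are infinitely many free positions, so no point is isolated.
\end{proof}

\section{Constructions with digit sets}
Fix $0\le\lambda\le\alpha\le d$.
In this section we prove part (ii) of Theorem~\ref{t:B}.

\subsection{Gluing digit sets}
Given $f_0,f_1,\ldots\in\cP(\lambda,\alpha)$, define
\begin{equation}\label{e:F}
F_n=4^{-n}(\mathbf1+E(f_n)),\qquad F=\{0\}\cup\bigcup_{n=0}^\infty F_n.
\end{equation}
Since $F_n\subset[4^{-n},2\cdot4^{-n}]^d$, the set $F$ is compact, and $F_n$ is at distance at least $4^{-n}/2$ from all later pieces.

\begin{proposition}\label{p:glue}
The set \eqref{e:F} satisfies $\dimL F\ge\lambda$ and $\dimA F\le\alpha$.
Moreover, fix $\theta\in(0,1]$ and put
\[
m_n(T)=\min_{\theta T\le t\le T}\frac{f_n(t)}{t}.
\]
Then for any choice of indices $n(T)=o(T)$,
\begin{equation}\label{e:glue}
\limsup_{T\to\infty}m_{n(T)}(T)\le\udim_\theta F\le\limsup_{T\to\infty}\max_{n\le T}m_n(T).
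\end{equation}
The same inequalities hold for $\ldim_\theta F$ with $\liminf$ in place of $\limsup$.
\end{proposition}
\begin{proof}
All implied constants in this proof depend only on $d$.

Suppose that $s\ge m_n(T)$ for all $n\le T$.
For each such $n$, choose $t\in[\theta T,T]$ with $f_n(t)\le st$.
By Lemma~\ref{l:digit}(ii), $F_n$ is covered by $\lesssim2^{st}$ cubes of side $2^{-t}$, at an $s$-cost $\lesssim1$.
The rest of $F$ lies in $[0,2^{-T}]^d$.
Hence $S^s(\theta T,T)\lesssim1+T$.

Suppose instead that $s\le m_n(T)$ for some $n$.
Let $\mu_n$ be the image on $F_n$ of the measure in Lemma~\ref{l:digit}(i).
If $|U|=2^{-t}$ with $t\in[\theta T,T]$, then $4^nU$ is covered by $4^{dn}$ cubes of side $2^{-t}$, so $\mu_n(U)\lesssim4^{dn}2^{-f_n(t)}\le4^{dn}|U|^s$.
Summing over a cover gives $S^s(\theta T,T)\gtrsim4^{-dn}$.
By \eqref{e:slack}, these two estimates prove \eqref{e:glue} and its analogue for $\ldim_\theta F$.

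Now let $x\in F$ and $0<\delta\le R$.
If $F_n$ meets $B(x,R)$, then the intersection lies in a ball centred in $F_n$ of radius $\min\{2R,4^{-n}\}$.
So Lemma~\ref{l:digit}(ii), rescaled, gives $N_\delta(F_n\cap B(x,R))\lesssim(R/\delta)^\alpha$.
At most one piece with $4^{-n}>4R$ meets $B(x,R)$, there are $\lesssim1+\log(R/\delta)$ pieces with $\delta<4^{-n}\le4R$, and the pieces with $4^{-n}\le\delta$ lie in $[0,2\delta]^d$.
Therefore
\[
N_\delta(F\cap B(x,R))\lesssim(1+\log(R/\delta))(R/\delta)^\alpha,
\]
and $\dimA F\le\alpha$.

Finally, if $R\le1$, then $B(x,R)$ contains a ball $B(y,R/16)$ with $y\in F_n$ and $R/16\le4^{-n}$.
Indeed, if $\|x\|>R/2$, take $y=x$.
Otherwise take any $y\in F_n$, where $R/16<4^{-n}\le R/4$, so that $x,y\in[0,R/2]^d$.
Lemma~\ref{l:digit}(ii), rescaled, now gives $N_\delta(F\cap B(x,R))\gtrsim(R/\delta)^\lambda$, a bound which is trivial if $\delta>R/16$.
Thus $\dimL F\ge\lambda$.
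\end{proof}

\subsection{Prescribing a single value}
For $0<a\le b$ and $s\in[\lambda,\alpha]$, define the \emph{plateau}
\[
g_{a,b,s}(t)=\min\bigl\{sa+\alpha(t-a),\ st,\ sb+\lambda(t-b)\bigr\}.
\]
It has slopes in $[\lambda,\alpha]$, is at most $0$ at $t=0$, and equals $st$ on $[a,b]$; see Figure~\ref{f:plateau}.
The next lemma is the only place where the construction uses \eqref{e:dini}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9,font=\small]
\draw[->] (0,0) -- (10.5,0) node[right]{$t$};
\draw[->] (0,0) -- (0,4.1);
\draw[dashed,gray] (0,0) -- (10,3.8) node[right,black]{$rt$};
\draw[very thick] (1.5,0) -- (3,1.5) -- (6,3) -- (10,3.4);
\draw[dotted] (3,1.5) -- (3,0) node[below]{$a$};
\draw[dotted] (6,3) -- (6,0) node[below]{$b$};
\draw[dotted] (2.419,0.919) -- (2.419,0) node[below]{$u$};
\draw[dotted] (8.571,3.257) -- (8.571,0) node[below]{$v$};
\node at (1.9,1.35) {slope $\alpha$};
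\node at (4.1,2.6) {slope $s$};
\node at (7.1,3.5) {slope $\lambda$};
\end{tikzpicture}
\caption{The plateau $g_{a,b,s}$. For $\lambda<r<s<\alpha$, it lies above the line $rt$ between points $u$ and $v$ which satisfy \eqref{e:ab} with $(p,q)=(\lambda,\alpha)$.}
\label{f:plateau}
\end{figure}

\begin{lemma}\label{l:plateau}
Let $h\in\cH(\lambda,\alpha)$ and let $g=g_{a,b,s}$, where $s\le h(a/b)$.
Then for all $0<u\le v$,
\[
\min\Bigl\{\frac{g(u)}{u},\frac{g(v)}{v}\Bigr\}\le h(u/v).
\]
\end{lemma}
\begin{proof}
Since $g$ increases with $s$, we may assume that $s=h(a/b)$.
Put $r=h(u/v)$, and suppose that $g(u)>ru$ and $g(v)>rv$.
The three terms in the definition of $g$ give
\[
(\alpha-r)u>(\alpha-s)a,\qquad s>r,\qquad(s-\lambda)b>(r-\lambda)v.
\]
The middle inequality forces $\lambda<\alpha$ and $u/v<a/b$.
The other two have non-negative right-hand sides, so we may multiply them to get
\[
\frac uv\,(s-\lambda)(\alpha-r)>\frac ab\,(r-\lambda)(\alpha-s).
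\]
This contradicts \eqref{e:two-point} with $\theta=u/v$ and $\phi=a/b$.
\end{proof}

\subsection{Prescribing the lower and upper intermediate dimensions}
We use one plateau for each interval $[i^3,j^3]$.
Cubes are close enough together that these intervals approximate every $[\theta T,T]$, and far enough apart that only $o(T)$ of the intervals are needed to reach $T$.
Most of the heights are read from $\lh$, and those belonging to a sparse set of $j$ from $\uh$.

\begin{theorem}\label{t:construct}
Let $\lh,\uh\in\cH(\lambda,\alpha)$, with $\lh\le\uh$ and $\lh(0)=\uh(0)$.
Then there is a compact perfect set $F\subset\R^d$ with $\dimL F=\lambda$, $\dimA F=\alpha$, $\ldim_\theta F=\lh(\theta)$ and $\udim_\theta F=\uh(\theta)$ for all $\theta\in[0,1]$.
\end{theorem}
\begin{proof}
If $\alpha=0$, take $F=E(f)$ with $f(t)=\ln(1+t)$.
By Lemma~\ref{l:digit}, this set is perfect, and it has Assouad dimension $0$ because $f(v)-f(u)\le\ln(1+v-u)$.
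From now on let $\alpha>0$, and write $\gamma=\lh(0)=\uh(0)$.

\medskip\noindent\textbf{Part 1.} \emph{Construction of $F$.}
Let $f_0\in\cP(\lambda,\alpha)$ have slope $\alpha$ on $[k^3,k^3+k]$ and slope $\lambda$ on $[k^3+k,k^3+2k]$ for each $k\in\N$, and slope $\gamma$ elsewhere.
Then $f_0$ is unbounded and $f_0(t)/t\to\gamma$.

Number the pairs of integers $1\le i\le j$ by $n=j(j-1)/2+i$.
Each $n\in\N$ occurs exactly once, and $j\le n\le j^2$.
Let $J=\{2^{5^k}:k\in\N\}$, and set
\[
s_n=\begin{cases}\uh(i^3/j^3)&\text{if }j\in J,\\ \lh(i^3/j^3)&\text{if }j\notin J,\end{cases}
\qquad g_n=g_{i^3,j^3,s_n},\qquad f_n=\max\{f_0,g_n\}.
\]
Each $f_n$ belongs to $\cP(\lambda,\alpha)$, so \eqref{e:F} defines a compact set $F$.
It is perfect, because every $f_n$ is unbounded and the pieces accumulate at $0$.

\medskip\noindent\textbf{Part 2.} \emph{The intermediate dimensions for $\theta\in(0,1]$.}
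We apply Proposition~\ref{p:glue}, starting with the lower bounds.
For large $T$, let $n=n(T)$ be the number of the pair
\[
i=\lfloor(\theta T)^{1/3}\rfloor,\qquad j=\lceil T^{1/3}\rceil.
\]
Then $n\le j^2=o(T)$ and $i^3/j^3\to\theta$.
Also $[\theta T,T]\subset[i^3,j^3]$, so $m_n(T)\ge s_n$.
We always have $s_n\ge\lh(i^3/j^3)$, and $s_n=\uh(i^3/j^3)$ when $T=\ell^3$ with $\ell\in J$.
By continuity at $\theta$, we conclude that $\ldim_\theta F\ge\lh(\theta)$ and $\udim_\theta F\ge\uh(\theta)$.

For the upper bounds, note that $m_0(T)\to\gamma$ and that, uniformly in $n\ge1$,
\begin{equation}\label{e:endpoints}
m_n(T)\le\max\Bigl\{\gamma+o(1),\ \min\Bigl\{\frac{g_n(\theta T)}{\theta T},\frac{g_n(T)}{T}\Bigr\}\Bigr\}.
\end{equation}
Since $s_n\le\uh(i^3/j^3)$ for every $n$, Lemma~\ref{l:plateau} bounds the inner minimum by $\uh(\theta)$.
As $\gamma\le\uh(\theta)$, this gives $\udim_\theta F\le\uh(\theta)$.

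Now take $T=\ell^4$ with $\ell\in J$, and let $1\le n\le T$.
If $j\notin J$, Lemma~\ref{l:plateau} bounds the inner minimum in \eqref{e:endpoints} by $\lh(\theta)$.
If $j\in J$, then $j\le n<\ell^5$ forces $j\le\ell$, so that
\[
\frac{g_n(T)}{T}\le\frac{s_nj^3+\lambda T}{T}\le\frac d\ell+\lambda.
\]
Since $\lambda\le\gamma\le\lh(\theta)$, it follows that $\max_{n\le T}m_n(T)\le\lh(\theta)+o(1)$ along this sequence of $T$.
Hence $\ldim_\theta F\le\lh(\theta)$.

\medskip\noindent\textbf{Part 3.} \emph{The Hausdorff, lower and Assouad dimensions.}
For fixed $n$ we have $g_n(t)/t\to\lambda\le\gamma$, so $f_n(t)/t\to\gamma$.
By Lemma~\ref{l:digit}(iii), every piece has Hausdorff dimension $\gamma$, and therefore so does $F$.

Proposition~\ref{p:glue} gives $\dimL F\ge\lambda$ and $\dimA F\le\alpha$.
For the reverse inequalities, fix $x\in F_0$.
Balls about $x$ of radius less than $1/2$ meet no other piece.
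So for $k\ge2$, Lemma~\ref{l:digit}(ii) shows that $N_{2^{-u-k}}(F\cap B(x,2^{-u}))$ is $\approx2^{\alpha k}$ when $u=k^3$, and $\approx2^{\lambda k}$ when $u=k^3+k$.
Thus $\dimA F\ge\alpha$ and $\dimL F\le\lambda$.
\end{proof}

\end{document}
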